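\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Coalescent processes and diffusive clustering\\
for all recurrent planar random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the spatial coalescent started from a large region. Greven,
Limic and Winter showed that on $\Z^2$ its number of blocks converges, on a
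logarithmic time scale, to that of Kingman's coalescent, provided that the
migration kernel has exponential moments of all orders. We remove all moment
assumptions. With time measured by the logarithm of the truncated Green function
$G$, the convergence holds for every irreducible walk on $\Z^2$ whose
symmetrization is recurrent. Recurrence is necessary. A box of side $L$ may
contain up to $\exp(L^{o(1)})$ individuals, and this range is optimal for the
class of walks with finite variance.

The planar result is a case of a theorem on countable Abelian groups. There,
finite samples have a Kingman limit on this time scale if and only if $G$ is
slowly varying. The whole population of a ball has one if
$G(2t)/G(t)-1=o(1/\log\log t)$, and an example shows that $o$ cannot be replaced
by $O$. The main tool is a bound on the expected number of blocks, with a
universal constant, valid for all recurrent walks.
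\end{abstract}

\section{Introduction}

The ancestral lines of a neutral population with resampling and migration form a
spatial coalescent. They perform independent random walks, and they merge when
they spend time at a common site. In the plane two lines do merge, but the time
this takes is random even on a logarithmic scale. The resulting behavior of the
population is the \emph{diffusive clustering} that Cox and Griffeath \cite{CG}
found in the voter model.

Greven, Limic and Winter \cite{GLW} described the genealogy behind this
phenomenon. Let $C^{\alpha,t}$ be the spatial coalescent started from a Poisson
configuration in $[-t^{\alpha/2},t^{\alpha/2}]^2\cap\Z^2$, and let $K$ be
Kingman's coalescent. For migration kernels with exponential moments of all
orders, their Theorems 1 and 3 state that the numbers of blocks satisfy
\begin{equation}\label{glw}
 \big(\#C^{\alpha,t}_{t^\beta}\big)_{\beta\ge\alpha}\Longrightarrow
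 \big(\#K_{\log(\beta/\alpha)}\big)_{\beta\ge\alpha},\qquad t\to\infty .
\end{equation}
The moments serve to confine the blocks to a box of diffusive size. Some control
of this kind is needed: the initial population is large, and each individual that
makes a very long jump adds a block to the count.

We determine how far \eqref{glw} extends. Four points go beyond earlier work.
\begin{enumerate}
\item In the plane the only condition on the walk is the necessary one,
\emph{recurrence}. Neither moments nor regular tails are required.
\item The initial state is arbitrary up to a growth condition, which we show to
be sharp. For configurations with at most one individual per site we give a
necessary and sufficient condition for the Kingman limit.
\item The results hold on \emph{any countable Abelian group}, where the potential
kernel takes the place of Euclidean distance. For finite samples we identify
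exactly the walks for which they hold.
\item One might expect the same class of walks to work for the whole population.
This is false, and we find the threshold.
\end{enumerate}
Earlier work is discussed in detail at the end of Section~\ref{S:main}.

\section{Models}\label{S:models}

\subsection{The spatial coalescent}

Let $\GG$ be a countably infinite Abelian group and $a$ a probability measure on
$\GG$. Let $X$ be the rate one random walk with jump law $a$, started at $0$, and
let $p_t$ be the law of $X_t$. The \emph{symmetrized walk} $Z$ is the difference
of two independent copies of $X$, and $q_t$ is the law of $Z_t$. Unless stated
otherwise, \emph{$Z$ is irreducible and recurrent}. Put
\[
 f(t):=q_t(0),\qquad G(t):=\int_0^t f(s)\,ds,\qquad
 A(x):=\int_0^\infty\big(f(s)-q_s(x)\big)\,ds .
\]
The truncated Green function $G$ is a homeomorphism of $[0,\infty)$. The potential
kernel $A$ is finite (see Lemma~\ref{L:dynkin}). Our time scale, and our measure
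of slow variation, are
\begin{equation}\label{clock}
 T_r(u):=G^{-1}(re^u),\qquad \ve(t):=\sup_{s\ge t}\frac{sf(s)}{G(s)}\in(0,1].
\end{equation}
By \eqref{slow} below, $G$ is slowly varying if and only if $\ve(t)\to0$.

\begin{definition}[Spatial coalescent]
Fix $\gamma\in(0,\infty]$ and $x_1,\dots,x_n\in\GG$. The spatial coalescent
$C=(C_t)_{t\ge0}$ takes values in the partitions of $\{1,\dots,n\}$. It starts
from singletons, with individual $i$ located at $x_i$. Blocks move as independent
copies of $X$, and each pair of blocks at a common site merges at rate $\gamma$
(at once if $\gamma=\infty$). We write $N_t:=\#C_t$.
\end{definition}

The restriction of $C$ to a subset of the individuals is again a spatial
coalescent. We call this property \emph{consistency}.

\subsection{Kingman's coalescent with activation times}

Let $K$ be Kingman's coalescent on $\N$ with rate one per pair, and let $K^k$ be
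its restriction to $\{1,\dots,k\}$. Consider a finite symmetric array
$d=(d_{ij})_{i\ne j}$ in $[-\infty,\infty)$ with $d_{ik}\le d_{ij}\vee d_{jk}$.
The process $(K^d_u)_{u\in\R}$ starts at time $-\infty$ from the classes of the
relation $d_{ij}=-\infty$. At time $u$, two blocks containing $i$ and $j$ merge at
rate $\mathbf 1\{u>d_{ij}\}$. By the inequality on $d$, this rate does not depend
on the representatives. The processes $K^d$ are consistent, so they are also
defined for countable arrays. If $d\equiv0$, then $K^d$ is Kingman's coalescent
started at time $0$.

\subsection{The look-down construction}\label{S:look}

As in \cite{DK,GLW}, take independent walks $X^i$ started at $x_i$. For $i<j$ let
$\tau_{ij}$ be the first meeting time of $X^i$ and $X^j$. Let $\zeta_{ij}$ be the
first time at which their time spent together exceeds an independent exponential
variable of rate $\gamma$, with $\zeta_{ij}=\tau_{ij}$ if $\gamma=\infty$.

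Initially all individuals are \emph{alive}. Go through the pairs in increasing
order of $\zeta_{ij}$, breaking ties arbitrarily. If $i$ and $j$ are both alive at
time $\zeta_{ij}$, then $j$ dies and its block joins that of $i$. Each block
contains one living individual, whose walk gives its location. The clock of a pair
cannot have rung as long as both members are alive, so this produces $C$. For the
same reason, the rule produces $K^d$ when it is applied to the times
$d_{ij}+\mathcal E_{ij}$, with independent standard exponential variables
$\mathcal E_{ij}$.

The variable $\zeta_{ij}-\tau_{ij}$ is finite by recurrence, and its law does not
depend on the starting points. Since $f\le1$,
\begin{equation}\label{delay}
 0\le G(\zeta_{ij})-G(\tau_{ij})\le\zeta_{ij}-\tau_{ij}.
\end{equation}

\section{Main results}\label{S:main}

The walk and $\gamma$ are fixed. The initial configuration depends on a parameter
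$r$, or $L$, which tends to infinity along a sequence. We equip
$\bar\N=\N\cup\{\infty\}$ with the metric $|1/j-1/k|$. The statement of interest
is
\begin{equation}\label{limit}
 \big(N_{T_r(u)}\big)_{u\ge0}\Longrightarrow(\#K_u)_{u\ge0}
 \quad\text{in the Skorohod space }D([0,\infty),\bar\N).
\end{equation}

\subsection{The number of blocks in the plane}

Put $\Lambda(L):=[-L,L]^2\cap\Z^2$.

\begin{theorem}[All recurrent planar walks]\label{T:plane}
Let $\GG=\Z^2$, let $Z$ be irreducible and recurrent, and let
$\gamma\in(0,\infty]$. Start with $n=n_L$ individuals in $\Lambda(L)$, where
$\log\log n=o(\log L)$. Suppose that for each fixed $k$ some $k$ of them have
mutual distances at least $L^{1-o(1)}$. Then \eqref{limit} holds as $L\to\infty$,
with $r=G(L^2)$.
\end{theorem}

\begin{remark}[Recurrence is necessary]
If $Z$ is transient, its Green function vanishes at infinity. Then, with
probability tending to one, $k$ widely separated individuals never merge. Hence
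$\inf_tN_t\to\infty$ in probability, and no time scale gives a Kingman limit.
\end{remark}

\begin{remark}[The time scale]
Suppose that $v\mapsto G(e^v)$ is regularly varying with index $\kappa>0$, and take
$L=t^{\alpha/2}$. Then Theorem~\ref{T:plane} gives \eqref{glw} with limit
$\#K_{\kappa\log(\beta/\alpha)}$. For finite variance, $f(t)\sim c/t$, so
$\kappa=1$ and \eqref{glw} holds as it stands. The kernels
$a(x)\sim c|x|^{-4}(\log|x|)^{-\kappa}$ with $0<\kappa<1$ have infinite variance
and give index $\kappa$. For $a(x)\sim c|x|^{-4}$ one has $G(t)\sim c'\log\log t$,
so $\#K_{\log(\beta/\alpha)}$ is seen for $L=\exp((\log t)^\alpha)$ at times
$\exp((\log t)^\beta)$.
\end{remark}

\begin{remark}[Random initial states]
By conditioning, it is enough that the hypotheses hold in probability. This covers
Bernoulli fields, and Poisson fields of any intensity
$1\le\rho\le\exp(L^{o(1)})$. It also covers the process of
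\cite[Theorem 2]{GLW}, which starts with infinitely many individuals per site and
discards those that jump before time $\delta\le1$. At time $\delta$ its occupation
numbers are independent copies of $\#K_{\gamma\delta}$, of mean $O(1/\delta)$. One
may therefore even let $\delta$ decrease like $\exp(-L^{o(1)})$.
\end{remark}

\subsection{The number of blocks on a general group}

Consider the following conditions on the initial configuration, as $r\to\infty$.
\begin{itemize}
\item[(C1)] $\max_iA(x_i)\le(1+o(1))r$.
\item[(C2)] $\ve(T_r(\eta))\log\log(n+2)\to0$ for every $\eta>0$.
\item[(C3)] For every $k\in\N$ and $\eta>0$ there are, for all large $r$, some $k$
individuals with $A(x_i-x_j)\ge re^{-\eta}$ for each pair $i\neq j$ of them.
\end{itemize}

\begin{theorem}[Convergence to the entrance law]\label{T:group}
Let $G$ be slowly varying.
\begin{itemize}
\item[(a)] Conditions {\rm(C1)--(C3)} imply \eqref{limit}.
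\item[(b)] Suppose that $\ve(t)\log\log t\to0$, that the $x_i$ are distinct, and
that {\rm(C1)} holds. Then \eqref{limit} holds if and only if {\rm(C3)} does.
\end{itemize}
\end{theorem}

The condition on the walk in (b) is equivalent to $G(2t)/G(t)-1=o(1/\log\log t)$.
It holds for all recurrent planar walks (Lemma~\ref{L:plane}). It also holds
whenever $f(t)\asymp1/t$, for instance for symmetric walks on $\Z$ with Cauchy
tails.

\begin{remark}
The second half of \cite[Theorem 1]{GLW} allows initial states with bounded mean
occupation numbers and unboundedly many individuals. A condition like (C3) has to
be added there. For a walk with finite variance, the points $(2^{2^j},0)$ in
$\Lambda(L)$ violate (C3), and the proof of (b) shows that $\E N_{L^2}$ stays
bounded.
\end{remark}

\subsection{The partition structure and several spatial scales}

\begin{theorem}[Finite samples]\label{T:finite}
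\leavevmode
\begin{itemize}
\item[(a)] Let $G$ be slowly varying and $n$ fixed. Suppose that
$\log(A(x_i-x_j)/r)\to d_{ij}\in[-\infty,\infty)$ for all $i\ne j$. Then
$d_{ik}\le d_{ij}\vee d_{jk}$, and for every $v\in\R$,
\[
 (C_{T_r(u)})_{u\ge v}\Longrightarrow(K^d_u)_{u\ge v}
\]
in the Skorohod space.
\item[(b)] Conversely, if this convergence holds for $n=2$ and all such sequences,
then $G$ is slowly varying.
\end{itemize}
\end{theorem}

Fix $v_1<\dots<v_m$. On $\{1,\dots,m\}\times\N$ put
$d_{(p,i),(p',j)}:=v_p\vee v_{p'}$. Then $K^d$ is Kingman's coalescent with
infinitely many singletons entering at each time $v_p$. This is the coalescent
with rebirth of \cite{GLW}, with rebirth at finitely many times. Let $\#_pK^d_u$
be the number of blocks that meet $\{1,\dots,p\}\times\N$.

\begin{theorem}[Joint convergence in space and time]\label{T:joint}
Let $G$ be slowly varying. Let $I_1\subset\dots\subset I_m$ be sets of individuals
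such that $I_p$ satisfies {\rm(C1)--(C3)} with $re^{v_p}$ in place of $r$. Let
$N^{(p)}_t$ be the number of blocks of $C_t$ that meet $I_p$. Then, jointly for
$p=1,\dots,m$,
\[
 \big(N^{(p)}_{T_r(u)}\big)_{u\ge v_p}\Longrightarrow\big(\#_pK^d_u\big)_{u\ge v_p}.
\]
\end{theorem}

In the plane this applies to nested boxes. It extends the finite-dimensional form
of \cite[Theorem 4]{GLW} to all recurrent walks and lets the time parameter vary
as well. We do not treat the rebirth of individuals in the spatial process
\cite[Theorem 5]{GLW}.

\subsection{Sharpness of the growth conditions}

\begin{theorem}[Failure at the threshold]\label{T:sharp}
Let $\gamma<\infty$.
\begin{itemize}
\item[(a)] There is a symmetric walk on $\Z^2$ with finite variance such that the
following holds for every $b>0$. If each site of $\Lambda(L)$ starts with
$\lceil\exp(L^{3b})\rceil$ individuals, then $N_{L^{2+b}}\to\infty$ in
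probability.
\item[(b)] There is a walk on $\bigoplus_\N\Z/2\Z$ with $\ve(t)\log\log t=O(1)$,
and a sequence $r\to\infty$, such that the following holds. The configuration with
one individual at each site of $\{A\le r\}$ satisfies {\rm(C1)} and {\rm(C3)}, but
$N_{T_r(\log2)}\to\infty$ in probability.
\end{itemize}
\end{theorem}

Thus $o$ cannot be replaced by $O$ in Theorem~\ref{T:plane} or in
Theorem~\ref{T:group}(b). In particular, slow variation suffices for finite
samples but not for the whole population. The sharpness refers to these classes of
walks. We do not claim that (C2) is necessary for each individual walk.

\medskip\noindent\textbf{Outline.}
Section~\ref{S:prelim} contains the random walk estimates, and
Section~\ref{S:sparse} proves Theorem~\ref{T:finite}. Section~\ref{S:dense} states
the moment bound, from which Section~\ref{S:large} derives
Theorems~\ref{T:plane}, \ref{T:group} and~\ref{T:joint}. Theorem~\ref{T:sharp} is
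proved in Section~\ref{S:escape}, and the moment bound in Section~\ref{S:moment}.

\medskip\noindent\textbf{History of the problem.}
For instantaneously coalescing simple random walks on $\Z^2$, the limit for finite
samples is due to Cox and Griffeath \cite{CG}, and the moment bound for a full box
to Bramson, Cox and Griffeath \cite{BCG}. The extension in \cite{GLW} is the
closest predecessor of this paper. Heuer and Sturm \cite{HS} treat finite samples
with multiple mergers on a planar torus. Diffusive clustering on hierarchical
groups was studied by Fleischmann and Greven \cite{FG} and by Klenke \cite{Kl},
who classified the clustering regimes through the potential kernel. For the
density of coalescing walks started from all sites, see \cite{HLYZ} on transitive
graphs and \cite{Yu} for heavy tails on $\Z$. Escape from the initial region plays
no role in that problem.

Several ideas below have precedents. The scheme of combining a limit for finite
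samples with a moment bound, and of proving that bound by repeated reductions by a
constant factor, comes from \cite{BCG,GLW}. The comparison with a system in which
only some killings are allowed is due to Oliveira \cite{Ol}.
Proposition~\ref{P:indep} is an analogue, for first meeting times, of the
asymptotic independence of collision local times of planar simple random walks
\cite{LZ,Liu}. The examples in Theorem~\ref{T:sharp} use an observation of Angel,
Berestycki and Limic \cite{ABL}: a site with $n$ individuals sends out of order
$\log n$ emigrants. The main new ingredient is in Section~\ref{S:moment}, where the
spatial spread of the blocks is bounded by the total length of the genealogical
tree, with no use of boxes or tail estimates.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and Fourier representation}

Constants $c,c'$ may change from line to line. Let $d\chi$ be the Haar probability
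measure on the characters of $\GG$, and put
$\psi(\chi):=2\sum_xa(x)(1-\Re\chi(x))$. Then
\[
 q_t(x)=\int\Re\chi(x)\,e^{-t\psi(\chi)}\,d\chi,\qquad
 |\E\chi(X_t)|=e^{-t\psi(\chi)/2}.
\]
Hence $f$ is decreasing and log-convex, $q_t(x)\le f(t)$, and
\begin{equation}\label{sup}
 \sup_x\,(q_s*p_t)(x)\le f(s+t/2),\qquad s,t\ge0 .
\end{equation}
Put $\phi(t):=tf(t)$. For $\lambda\ge1$,
\begin{equation}\label{slow}
 G(2t)-G(t)\le\phi(t)\le2\big(G(t)-G(t/2)\big),\qquad
 G(\lambda t)\le\lambda^{\ve(t)}G(t).
\end{equation}
In particular, if $G$ is slowly varying and $u<v$, then $T_r(u)/T_r(v)\to0$.

Let $h_t(x)$ be the probability that $Z$ visits $x$ by time $t$. By symmetry this
is also the probability that two walks started at difference $x$ meet by time $t$.
For $0\le s<t\le\infty$ put
\[
 G_s(x):=\int_0^sq_v(x)\,dv,\qquad
 D_{s,t}(x):=\int_s^t\big(f(v)-q_v(x)\big)\,dv,\qquad D_s:=D_{s,\infty}.
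\]
Thus $A=G(s)-G_s+D_s$. With $w:=\int_s^te^{-v\psi}dv$ we have
\begin{equation}\label{Dfourier}
 D_{s,t}(x)=\int(1-\Re\chi(x))\,w(\chi)\,d\chi,\qquad
 \int\psi w\,d\chi=f(s)-f(t).
\end{equation}
Since $1-\Re\chi(x)=\frac12|1-\chi(x)|^2$, it follows that
\begin{equation}\label{tri}
 D_{s,t}(x\pm y)\le2D_{s,t}(x)+2D_{s,t}(y).
\end{equation}

\begin{lemma}[Displacement at a stopping time]\label{L:dynkin}
Let $\zeta$ be a bounded stopping time of a filtration in which $Z$ is a random
walk. Then
\begin{equation}\label{dynkin}
 \E D_{s,t}(Z_\zeta)\le\big(f(s)-f(t)\big)\,\E\zeta .
\end{equation}
Moreover, for all $T>0$ and $x\in\GG$,
\begin{equation}\label{max}
 h_T(x)\big(1-\Re\chi(x)\big)\le T\psi(\chi),\qquad
 h_T(x)\,D_{s,t}(x)\le T\big(f(s)-f(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
The process $\Re\chi(Z_t)+\psi(\chi)\int_0^t\Re\chi(Z_v)\,dv$ is a martingale, so
$\E[1-\Re\chi(Z_\zeta)]\le\psi(\chi)\E\zeta$. Integration against $w$ gives
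\eqref{dynkin}. For \eqref{max}, let $\zeta$ be the minimum of $T$ and the hitting
time of $x$.
\end{proof}

\subsection{A uniform Erd\H os--Taylor formula}

Part (a) of the next lemma extends the formula of \cite{ET} to all recurrent
walks.

\begin{lemma}\label{L:ET}
Let $t>0$ and $\delta:=\phi(t)/G(t)\le\ve(t)$. For all $x,y\in\GG$ and $r\ge0$:
\begin{itemize}
\item[(a)] $0\le h_t(x)-(1-A(x)/G(t))_+\le2\sqrt\delta$;
\item[(b)] $0\le D_t(x)-(A(x)-G(t))_+\le\sqrt\delta\,G(t)$;
\item[(c)] if $A(x)\vee A(y)\le G(t)$, then $A(x\pm y)\le(1+4\sqrt\delta)G(t)$;
\item[(d)] $\E|A(x+Z_t)-G(t)|\le3\phi(t)+2D_t(x)$;
\item[(e)] $\#\{A\le r\}\le G^{-1}(r+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The strong Markov property gives
\[
 G_t(x)\le h_t(x)G(t)\le G_{2t}(x)\le G_t(x)+\delta G(t).
\]
Together with \eqref{max} this yields $G_t(x)D_t(x)\le\delta G(t)^2$. Hence
$\mu:=G_t(x)\wedge D_t(x)\le\sqrt\delta\,G(t)$. Since $D_t-G_t=A-G(t)$,
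\[
 G_t(x)=(G(t)-A(x))_++\mu,\qquad D_t(x)=(A(x)-G(t))_++\mu .
\]
This proves (a) and (b). Part (c) follows from (b), \eqref{tri} and
$A\le G(t)+D_t$. For (d), use $|A-G(t)|\le G_t+D_t$. Here
$\E G_t(x+Z_t)=\int_t^{2t}q_v(x)dv\le\phi(t)$, while
$\E D_t(x+Z_t)\le2D_t(x)+2\phi(t)$ by \eqref{tri} and \eqref{dynkin}. For (e), let
$s=G^{-1}(r+1)$. Then $G_s\ge1$ on $\{A\le r\}$, and $\sum_xG_s(x)=s$.
\end{proof}

\subsection{Planar walks}

\begin{lemma}\label{L:plane}
If $\GG=\Z^2$, then $\ve(t)\le c/\log t$ for $t\ge2$, and $A(x)\sim G(|x|^2)$ as
$|x|\to\infty$.
\end{lemma}

\begin{proof}
View $\psi$ as a $2\pi$-periodic function on $\R^2$. Irreducibility gives
$\psi(\xi)\ge c_*|\xi|^2$ on $[-\pi,\pi]^2$ for some $c_*>0$
\cite[Section 7]{Sp}. In particular $f(t)\le c/t$.

For integers $m\ge1$ we have $\psi(m\xi)\le m^2\psi(\xi)$. Therefore
$2m^2\psi(\xi)\ge\psi(m\xi)+c_*|m\xi|^2$ on $[-\pi,\pi]^2$. For $s\ge1$, a change
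of variables and periodicity give
\[
 f(2m^2s)\le\frac1{(2\pi m)^2}\int_{\R^2}e^{-s\psi(\xi)-c_*|\xi|^2}d\xi
 \le\frac{c}{m^2}f(s).
\]
Since $f$ is monotone, $\phi(t)\le c\,\phi(s)$ for all $t\ge s\ge1$. Hence
$G(t)\ge\int_1^t\phi(s)\,ds/s\ge c^{-1}\phi(t)\log t$, which is the first claim.

On $[-\pi,\pi]^2$ we have $1-\cos(x\cdot\xi)\le c|x|^2\psi(\xi)$, so
$D_t(x)\le c|x|^2f(t)$ by \eqref{Dfourier}. Taking $t=|x|^2$ gives
$A(x)\le G(|x|^2)+c$.

For the lower bound let $x\ne0$, $\eta\in(0,1)$ and $T:=G^{-1}((1+\eta)A(x))$. By
Lemma~\ref{L:ET}(a), $h_T(x)\ge\eta/2$. So by \eqref{max},
\[
 \psi(\xi)\ge\frac{c_*}2|\xi|^2+\frac\eta{4T}\big(1-\cos(x\cdot\xi)\big),
 \qquad\xi\in[-\pi,\pi]^2 .
\]
Insert this in the integral for $f(s)$, where $s\le|x|^2$. Extend the integral to
$\R^2$ and use orthonormal coordinates with the first axis along $x$. The second
coordinate contributes at most $cs^{-1/2}$. Split the first axis into periods of
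length $2\pi/|x|$. Over one period, the factor containing the cosine has integral
at most $c|x|^{-1}(T/\eta s)^{1/2}$. The maxima of the Gaussian factor over the
periods sum to at most $c|x|s^{-1/2}$. Thus $f(s)\le c(T/\eta)^{1/2}s^{-3/2}$ for
$s\le|x|^2$. Integrating from $T$ to $|x|^2$, if $T<|x|^2$, we obtain in all cases
\[
 G(|x|^2)\le G(T)+c\eta^{-1/2}=(1+\eta)A(x)+c\eta^{-1/2}.
\]
The constant does not depend on $x$ or $\eta$, and $G$ is unbounded. The claim
follows.
\end{proof}

\section{Asymptotics for sparse particles}\label{S:sparse}

\subsection{Convergence (Proof of Theorem~\ref{T:finite}(a))}

\begin{proposition}[Meeting times become independent]\label{P:indep}
Under the hypotheses of Theorem~\ref{T:finite}(a),
\[
 \big(\log(G(\tau_{ij})/r)\big)_{i<j}\Longrightarrow(d_{ij}+\mathcal E_{ij})_{i<j}.
\]
\end{proposition}

\begin{proof}
The marginals converge by Lemma~\ref{L:ET}(a). It therefore suffices to take a set
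$\mathcal P$ of pairs and numbers $w_{ij}>d_{ij}>-\infty$, $ij\in\mathcal P$, and
to prove
\begin{equation}\label{prod}
 \P\big(\text{no }ij\in\mathcal P\text{ meets during }(T_r(d_{ij}),T_r(w_{ij})]\big)
 \to\prod_{ij\in\mathcal P}e^{-(w_{ij}-d_{ij})}.
\end{equation}
Choose a grid $u_0<\dots<u_m$ from the smallest $d_{ij}$ to the largest $w_{ij}$
that contains all these numbers. Let its steps be
$\delta_l:=u_{l+1}-u_l\le\delta<1$. Put $t_l:=T_r(u_l)$ and
$\mathcal P_l:=\{ij\in\mathcal P:d_{ij}\le u_l<w_{ij}\}$. Let $B_{ij}^l$ be the
event that $X^i$ and $X^j$ meet during $(t_l,t_{l+1}]$, and let $\mathcal F_t$ be
the past of the walks at time $t$.

\emph{Step 1 (One pair).} Let $ij\in\mathcal P_l$. By Lemma~\ref{L:ET}(b) and (d),
$A(X^i_{t_l}-X^j_{t_l})/G(t_l)\to1$ in probability. Also
$G(t_{l+1}-t_l)\sim G(t_{l+1})$. So Lemma~\ref{L:ET}(a) gives
\begin{equation}\label{one}
 \P(B^l_{ij}\mid\mathcal F_{t_l})\to1-e^{-\delta_l}\quad\text{in }L^1 .
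\end{equation}

\emph{Step 2 (Two pairs).} Let $ij\ne i'j'$ be in $\mathcal P_l$, and put
$g:=G(t_{l+1})$. Let $Y_{ij}$ be the time that $X^i$ and $X^j$ spend together
during $[t_l,2t_{l+1}]$. One of $i',j'$ is not in $\{i,j\}$. Conditioning on all
the other walks and using \eqref{sup}, we get
\[
 \P(X^i_s=X^j_s,\ X^{i'}_{s'}=X^{j'}_{s'})\le f(s)f(s'/2)\quad\text{for all }s,s'.
\]
Consequently
\[
 \E[Y_{ij}Y_{i'j'}]\le2\big(G(2t_{l+1})-G(t_l/2)\big)^2\le(2+o(1))\delta_l^2g^2 .
\]
The time spent by $Z$ at $0$ before an independent exponential time of mean $t$ is
exponential with mean $\int_0^\infty e^{-s/t}f(s)ds\ge G(t)/e$. So the time spent
at $0$ before $t$ is less than $\eta G(t)$ with probability at most
$e\eta/(1-e^{-1})\le5\eta$. By the strong Markov property,
$\P(B^l_{ij},\,Y_{ij}<\eta g)\le5\eta\,\P(B^l_{ij})$. Markov's inequality with
$\eta=\delta_l^{1/3}$ now gives
\begin{equation}\label{two}
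 \limsup_{r\to\infty}\P(B^l_{ij}\cap B^l_{i'j'})
 \le2\delta_l^2/\eta^2+10\eta\delta_l=12\,\delta_l^{4/3}.
\end{equation}

\emph{Step 3 (Conclusion).} By \eqref{one}, \eqref{two} and the Bonferroni
inequalities,
\[
 \limsup_{r\to\infty}\E\Big|\P\Big(\bigcap_{ij\in\mathcal P_l}(B^l_{ij})^c\,\Big|\,
 \mathcal F_{t_l}\Big)-e^{-\delta_l\#\mathcal P_l}\Big|\le c\,\delta_l^{4/3},
\]
where $c$ depends only on $n$. Condition successively at $t_{m-1},\dots,t_0$. The
two sides of \eqref{prod} then differ in the limit by at most
$c\,\delta^{1/3}(u_m-u_0)$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}(a)]
The inequality for $d$ follows from Lemma~\ref{L:ET}(c). By \eqref{delay},
Proposition~\ref{P:indep} also holds for the times $\zeta_{ij}$. The look-down rule
of Section~\ref{S:look} is almost surely continuous at the limit. Indeed, the
finite limiting times are distinct and differ from $v$. The pairs with
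$d_{ij}=-\infty$ come first, and in whatever order they come, they merge each
class into one block with its smallest member alive. The continuous mapping
theorem completes the proof.
\end{proof}

\subsection{Necessity of slow variation (Proof of Theorem~\ref{T:finite}(b))}

Put $b(t):=1-G(t/2)/G(t)$. We must show that $b(t)\to0$. We first claim that
$b(t)\to0$ along any sequence $t\to\infty$ for which there are points $x=x(t)$
with
\begin{equation}\label{witness}
 G(t/2)/100\le A(x)\le G(t/2).
\end{equation}
The hypothesis, applied along subsequences with $r=G(t/2)$, and \eqref{delay} give
$h_s(x)=1-A(x)/G(s)+o(1)$ for $s=t/2$ and $s=t$. Hence
$h_t(x)-h_{t/2}(x)\ge b(t)/100+o(1)$. Decomposing at the hitting time of $x$,
\[
 G(t)-A(x)\le G_t(x)\le h_t(x)G(t)-\big(h_t(x)-h_{t/2}(x)\big)\big(G(t)-G(t/2)\big).
\]
Division by $G(t)$ gives $b(t)^2\le o(1)$, as claimed.

By Lemma~\ref{L:ET}(e), $A$ is unbounded. So there are $t_l\to\infty$ and points
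$y_l$ with $A(y_l)=G(t_l/2)$, and $b(t_l)\to0$ by the claim. Suppose that
$\limsup b>b_0$ for some $b_0\in(0,1/12)$. Let $t_l'$ be the first time after $t_l$
at which $b=b_0$. If $G(t_l'/2)\le100A(y_l)$, then $y_l$ satisfies \eqref{witness}
at $t_l'$. Otherwise define $s$ by $G(s)=G(t_l'/2)/4$. Since $G(t_l)\le2A(y_l)$, we
have $s\in[t_l,t_l']$, and so $\phi(s)\le2b_0G(s)$ by \eqref{slow}.
Lemma~\ref{L:ET}(d) then provides a point $x$ with $|A(x)-G(s)|\le G(s)/2$, and
this point satisfies \eqref{witness} at $t_l'$. The claim now gives $b(t_l')\to0$,
a contradiction. \qed

\section{Asymptotics for dense particles at small times}\label{S:dense}

\subsection{The moment bound}

Let
\[
 V(t):=\E\int_0^tN_s\,ds
\]
be the expected length of the genealogical tree up to time $t$. The next result is
proved in Section~\ref{S:moment}. Its constant does not depend on the group, the
walk or $\gamma$.

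\begin{proposition}[Universal moment bound]\label{P:moment}
There is an absolute constant $M$ with the following property. Let $r>0$ and
$\gamma r\ge1$, and suppose that $A(x_i)\le r$ for $i=1,\dots,n$. Put
$\ve:=\ve(G^{-1}(r))$ and $\ell:=3+\log n$. If
\begin{equation}\label{range}
 M\ve\log(\ell/\ve)\le u\le1
\end{equation}
and $t:=G^{-1}((1+u)r)$, then $\E N_t\le M/u$ and $V(t)\le Mt/u$.
\end{proposition}

The tree length controls the spread of the blocks. Let $X^0$ be a further
independent walk started at $0$, and put $Z^i:=X^i-x_i-X^0$. Each $Z^i$ is a copy
of $Z$. Apply \eqref{dynkin} to $Z^i$ at the minimum of $s$ and the death time of
$i$, and sum over $i$. The expectations of these stopping times add up to $V(s)$,
so
\begin{equation}\label{length}
 \E\sum_{i\text{ alive at }s}D_{S,S'}(Z^i_s)\le\big(f(S)-f(S')\big)V(s),
 \qquad0\le S<S'\le\infty .
\end{equation}

\subsection{Consequences: tightness and localization}

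\begin{proposition}\label{P:tight}
Assume {\rm(C1)} and {\rm(C2)}. Fix $\eta\in(0,1/2)$ and put $t:=T_r(2\eta)$. Then
$\E N_t\le M/\eta$ for large $r$. With probability tending to one, the locations
$y,y'$ of any two blocks of $C_t$ satisfy $A(y-y')\le re^{3\eta}$.
\end{proposition}

\begin{proof}
For large $r$, Proposition~\ref{P:moment} applies with $re^\eta$ in place of $r$
and $u=e^\eta-1$. This gives the first claim and $V(t)\le Mt/\eta$. By
\eqref{length},
\[
 \E\sum_{i\text{ alive at }t}D_t(Z^i_t)\le M\phi(t)/\eta=o(r).
\]
By Lemma~\ref{L:ET}(b), $\max_iD_t(x_i)=o(r)$. Since
$X^i_t-X^j_t=(x_i+Z^i_t)-(x_j+Z^j_t)$, inequality \eqref{tri} shows that the
maximum of $D_t(X^i_t-X^j_t)$ over living pairs is $o(r)$ in probability. Finally,
$A\le G(t)+D_t$ and $G(t)=re^{2\eta}$.
\end{proof}

\section{Large time-space scale asymptotics}\label{S:large}

\subsection{Proof of Theorem~\ref{T:group}}

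(a) Fix $u>0$ and $0<\eta<(u/4)\wedge(1/2)$. We restart the process at time
$t=T_r(2\eta)$. The remaining time $T_r(u)-t$ eventually exceeds $T_r(u-\eta)$.
Consider any sequence of configurations of bounded size in which all differences
satisfy $A\le re^{3\eta}$. Along a subsequence, Theorem~\ref{T:finite}(a) applies
with all $d_{ij}\le3\eta$. For such $d$, the variable $\#K^d_{u-\eta}$ is
stochastically at most $\#K_{u-4\eta}$. So Proposition~\ref{P:tight} and the Markov
property give $\limsup\P(N_{T_r(u)}>j)\le\P(\#K_{u-4\eta}>j)$. Letting $\eta\to0$,
\begin{equation}\label{upper}
 \limsup_{r\to\infty}\P(N_{T_r(u)}>j)\le\P(\#K_u>j),\qquad j\in\N .
\end{equation}

By (C1), (C3) and Lemma~\ref{L:ET}(c), we can choose $k$ individuals with
$A(x_i-x_j)\sim r$ for each pair of them. For any such sample, let $N^k_t\le N_t$
be the number of blocks that meet it. By consistency and
Theorem~\ref{T:finite}(a),
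\begin{equation}\label{sample}
 (N^k_{T_r(v)})_{v\ge0}\Longrightarrow(\#K^k_v)_{v\ge0}.
\end{equation}
At time $T_r(u)$ we have, for every $m$,
\[
 \P(N\ne N^k)\le\P(N>m)+\sum_{j<m}\big(\P(N>j)-\P(N^k>j)\big).
\]
Since $\#K^k_u\uparrow\#K_u<\infty$, \eqref{upper} and \eqref{sample} show that
this probability vanishes as $r\to\infty$ and then $k\to\infty$.

If $N=N^k$ at time $T_r(u)$, then every block meets the sample, and equality
persists afterwards. At earlier times both counts are at least $N^k_{T_r(u)}$.
Since $\#K_u\to\infty$ as $u\downarrow0$, we conclude that for every $\delta>0$,
\begin{equation}\label{exhaust}
 \lim_{k\to\infty}\limsup_{r\to\infty}
 \P\Big(\sup_{v\ge0}\big|1/N_{T_r(v)}-1/N^k_{T_r(v)}\big|>\delta\Big)=0 .
\end{equation}
By the same reasoning, $1/\#K^k\to1/\#K$ uniformly, almost surely. Now
\eqref{limit} follows from \eqref{sample} and \eqref{exhaust}.

\smallskip
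(b) By (C1) and Lemma~\ref{L:ET}(e), $n\le T_r(\eta)$ for each $\eta>0$ and all
large $r$. So (C2) holds, and (C3) is sufficient by (a).

If (C3) fails, there are $k$, $\eta\in(0,1/2)$ and a subsequence along which no $k$
individuals are pairwise separated by $A\ge re^{-2\eta}$. A maximal separated
family then divides the configuration into fewer than $k$ parts, each contained in
a translate of $\{A\le re^{-2\eta}\}$. By Lemma~\ref{L:ET}(e), each part has at
most $T_r(-\eta)$ members for large $r$. So Proposition~\ref{P:moment} applies to
it, with $re^{-\eta}$ in place of $r$ and $u=e^\eta-1$. By consistency,
$\E N_{T_r(0)}\le kM/\eta$. Since $\#K_0=\infty$, \eqref{limit} fails. \qed

\subsection{Proof of Theorem~\ref{T:plane}}

By Lemma~\ref{L:plane}, $G$ is slowly varying and (C1) holds. Since
$T_r(\eta)\ge L^2$, we have $\ve(T_r(\eta))\le c/\log L$, which gives (C2). For
$2\le|x|\le L$, the bound on $\ve$ gives
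\[
 G(L^2)/G(|x|^2)\le(\log L/\log|x|)^{c}.
\]
Hence $A(x)\ge(1-o(1))r$ whenever $|x|\ge L^{1-o(1)}$, which gives (C3). Now apply
Theorem~\ref{T:group}(a). \qed

\subsection{Proof of Theorem~\ref{T:joint}}

From each $I_p$ choose $k+1$ individuals with $A(x_i-x_j)\sim re^{v_p}$ for each
pair, and discard one with the smallest value of $A(x_i)$. By
Lemma~\ref{L:ET}(c), the other $k$ have $A(x_i)\sim re^{v_p}$. By the same lemma,
individuals chosen from $I_p$ and $I_{p'}$ with $p<p'$ have
$A(x_i-x_j)\sim re^{v_{p'}}$. So Theorem~\ref{T:finite}(a) shows that these $mk$
individuals converge to $K^d$ restricted to $\{1,\dots,m\}\times\{1,\dots,k\}$.

The number of blocks that meet one of the first $p$ samples lies between the number
that meet the $p$th sample and $N^{(p)}$. By \eqref{exhaust}, applied to $I_p$, it
approximates $N^{(p)}$ uniformly for $u\ge v_p$. Its limit converges uniformly in
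$\bar\N$ to $\#_pK^d$ as $k\to\infty$, for the same reason as in the proof of
Theorem~\ref{T:group}. The theorem follows. \qed

\section{Escape by long jumps (Proof of Theorem~\ref{T:sharp})}\label{S:escape}

\begin{lemma}\label{L:escape}
Let $G$ be slowly varying and $\gamma<\infty$. Start with $\rho$ individuals at
each site of a finite set $U$. Let $J\subset\GG$ and $t\le t'$. Suppose that these
data depend on a parameter in such a way that $t'\to\infty$ and
\[
 t\,a(J)\to0,\qquad a(J)\,\#U\,\log(1+\gamma\rho t)\to\infty,\qquad
 \#\{A\le G(t')\}\,\frac{\max_{x\in J}a(x)}{a(J)}\to0 .
\]
Then $N_{t'}\to\infty$ in probability.
\end{lemma}

\begin{proof}
By consistency, distinct individuals $i,j$ share a block at time $s$ with
probability at most $\gamma G_s(x_i-x_j)$. Hence
$\E\sum_{\pi\in C_s}(\#\pi)^2\le n/w(s)$, where $n=\rho\,\#U$ and
$w(s):=1/(1+\gamma\rho s)$. The Cauchy--Schwarz inequality gives
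$\E[1/N_s]\le1/(nw(s))$. It also gives
$(\int_0^tw)^2\le\int_0^tN\cdot\int_0^tw^2/N$. Therefore
\[
 \E\Big[\Big(\int_0^tN_s\,ds\Big)^{-1}\Big]\le\frac1{n\int_0^tw}
 =\frac\gamma{\#U\log(1+\gamma\rho t)} .
\]
Blocks make jumps with increment in $J$ at total rate $a(J)N_s$. By the second
hypothesis, the number of such jumps before time $t$ tends to infinity in
probability.

Fix $m$ and follow the blocks that make the first $m$ of these jumps. Each of them
moves as a copy of $X$. With probability at least $1-mt\,a(J)$, none of them makes
a further such jump before time $t$. Consider two of the $m$ jumps, and suppose
that the later one is not made by the block followed from the earlier one. Just
after the later jump, the two blocks differ by $y+\xi$, where $\xi$ is independent
of $y$ and has law $a(\cdot\mid J)$. By the third hypothesis, $A(y+\xi)>G(t')$ with
probability tending to one. In that case the two blocks meet before time $t'$ with
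probability $o(1)$, by Lemma~\ref{L:ET}(a). Thus $\P(N_{t'}\ge m)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
(a) Let $a(x)$ be proportional to $(1+|x|)^{-4}(\log(2+|x|))^{-2}$. The variance is
finite, so $f(t)\sim c/t$. Take $U=\Lambda(L)$, $t=1$, $t'=L^{2+b}$ and
$J=\{L^{1+b}\le|x|\le2L^{1+b}\}$. Then
\[
 a(J)\asymp\frac{L^{-2-2b}}{(\log L)^2},\qquad \#U\log\rho\asymp L^{2+3b},\qquad
 \frac{\max_Ja}{a(J)}\asymp L^{-2-2b}.
\]
Also $\#\{A\le G(t')\}\le cL^{2+b}$ by Lemma~\ref{L:ET}(e). So
Lemma~\ref{L:escape} applies.

(b) Take finite subgroups $\{0\}=H_0\subset H_1\subset\cdots$ with union
$\GG=\bigoplus_\N\Z/2\Z$ and orders $n_j$. Let $n_j/n_{j-1}=2^{5^j}$ if $j$ is a
power of $4$, and $n_j/n_{j-1}=2$ otherwise. Put
\[
 a:=\sum_{j\ge1}\Big(\frac1{n_{j-1}}-\frac1{n_j}\Big)\mathrm{Unif}(H_j),\qquad
 g_j:=\frac12\Big(1-\frac{n_{j-1}}{n_j}\Big).
\]
The characters that are trivial on $H_{j-1}$ but not on $H_j$ have measure
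$1/n_{j-1}-1/n_j$, and on them $\psi=2/n_{j-1}$. Therefore
\[
 G(t)=\sum_{j\ge1}g_j\big(1-e^{-2t/n_{j-1}}\big),\qquad
 A(x)=\frac12+\sum_{j<k}g_j\sim\frac k4\quad\text{for }x\in H_k\setminus H_{k-1}.
\]
Since $n_j\ge2n_{j-1}$, the function $\phi$ is bounded, and so
$\ve(t)\le c/G(t)$. For $n_{j-1}\le t\le n_j$ we have $G(t)\ge j/8$ and
$\log\log t\le cj$. Thus $\ve(t)\log\log t=O(1)$.

Let $k$ run through the powers of $4$, and let $r$ be the value of $A$ on
$H_k\setminus H_{k-1}$. Then $U:=H_k=\{A\le r\}$. Choosing one point from each of
$H_k\setminus H_{k-1}$, $H_{k-1}\setminus H_{k-2}$, and so on, verifies (C3).

Take $\rho=1$, $t=n_k$, $t'=G^{-1}(2r)$ and $J=\GG\setminus H_{3k}$. Since
$G(n_k)\le r+2$, we have $t\le t'$ for large $k$. Moreover,
\[
 n_{3k}=4^kn_k,\qquad\frac1{2n_{3k}}\le a(J)\le\frac1{n_{3k}},\qquad
 \max_Ja\le\frac1{n_{3k}^2},\qquad\log n_k\ge5^k\log2 .
\]
For large $k$, the set $\{A\le2r\}$ lies in $H_{5k/2}$, which has order
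$2^{-k/2}n_{3k}$. So the three hypotheses of Lemma~\ref{L:escape} hold.
\end{proof}

\section{Proof of the moment bound}\label{S:moment}

We keep the notation of Proposition~\ref{P:moment}. All constants in this section
are absolute. By taking $M$ large we may assume that $\ve\le1/32$. If
$\gamma=\infty$, we may assume that the $x_i$ are distinct. Then $m(s):=\E N_s$ is
continuous, and it decreases from $n$ to $1$. Put
\[
 t_1:=G^{-1}((1+\ve)r),\qquad t_0:=2t_1/\ve,\qquad
 \theta(s):=t_0+\frac{V(s)}{m(s)}\ge s .
\]
By Lemma~\ref{L:ET}(a), $h_{t_1}(x_i)\ge\ve/2$. So \eqref{max} gives
$D_{S,S'}(x_i)\le(f(S)-f(S'))t_0$. Combining this with \eqref{tri} and
\eqref{length},
\begin{equation}\label{spread}
 \E\sum_{i\text{ alive at }s}D_{S,S'}(X^i_s-X^0_s)
 \le2\big(f(S)-f(S')\big)\,m(s)\,\theta(s).
\end{equation}
In words, the blocks at time $s$ are on average no more spread out than walks run
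for time $\theta(s)$. We shall show that $m$ falls to order $1/u$ before $\theta$
reaches $t$.

\subsection{One reduction step}

\begin{lemma}[Reduction by a constant factor]\label{L:step}
Let $s,S\ge0$, $\sigma>0$ and $\Delta:=G(S+\sigma)-G(S)$. Suppose that
$m(s)\ge32$, that $G(\sigma)\le3r$, and that
\begin{equation}\label{adm}
 \Delta\ge8\,\theta(s)\big(f(S)-f(S+\sigma)\big),\qquad\Delta\ge112\,r/m(s).
\end{equation}
Then $m(s+\sigma)\le\frac78m(s)$.
\end{lemma}

\begin{proof}
Condition on the past at time $s$, put $o:=X^0_s$, and restart time from $0$. We
compare the coalescent with an auxiliary system. It consists of the present blocks
and $k:=\lceil7r/(2\Delta)\rceil$ \emph{traps}, placed independently with law
$q_S(\cdot-o)$. Blocks and traps move as independent copies of $X$. A block is
removed at rate $1/r$ for each trap at its site, and nothing else is removed.

The two systems can be coupled so that at every site the auxiliary one, traps
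included, has at least as many particles as the coalescent. To do so, match each
block of the coalescent with an auxiliary particle at its site, and let matched
particles jump together. At a site where both systems have $j$ particles, removals
in the auxiliary system occur at rate at most $\binom j2/r\le\gamma\binom j2$. So
each of them can be accompanied by a merger. (If $\gamma=\infty$, then $j\le1$ and
there are no removals at such a site.) The matching is renewed after each event.
It follows that $m(s+\sigma)$ is at most $k$ plus the expected number of auxiliary
blocks that survive for time $\sigma$.

Consider a block started at $y$, and condition on its path $\omega$. Its expected
time together with one given trap is
\[
 W:=\int_0^\sigma(q_S*p_v)(\omega_v-o)\,dv\le\int_0^\sigma f(S+v/2)\,dv\le2\Delta,
\]
by \eqref{sup}. Averaging over $\omega$,
\[
 \E W=\int_0^\sigma q_{S+v}(y-o)\,dv=\Delta-D_{S,S+\sigma}(y-o).
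\]
Let $R$ count the rings, up to time $\sigma$, of a rate $1/r$ Poisson clock that
runs while this trap is on $\omega$. Then $\E[R\mid\omega]=W/r$. By the strong
Markov property at the first ring and \eqref{sup},
\[
 \E[R\mid\omega,\,R\ge1]\le1+2G(\sigma)/r\le7 .
\]
So $\P(R\ge1\mid\omega)\ge W/(7r)$. Given $\omega$, the traps act independently.
The block therefore survives with conditional probability at most
\[
 e^{-kW/(7r)}\le e^{-W/(2\Delta)}\le1-\frac W{4\Delta},
\]
where we used $W\le2\Delta$. The mean of the right side is
$\frac34+D_{S,S+\sigma}(y-o)/(4\Delta)$. Summing over the blocks and using
\eqref{spread},
\[
 m(s+\sigma)\le\frac34m(s)+\frac{f(S)-f(S+\sigma)}{2\Delta}\,m(s)\theta(s)
 +\frac{7r}{2\Delta}+1 .
\]
By hypothesis, the last three terms are at most $m(s)/16$, $m(s)/32$ and
$m(s)/32$.
\end{proof}

\subsection{Iteration}

Put $c_0:=2^{13}$ and $m_k:=(7/8)^kn$. Let $k_*$ be the first index with
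$m_{k_*}\le c_0/u$. If $k_*=0$ there is nothing to prove, so assume $k_*\ge1$. Then
$k_*\le8\ell$, and $m_k\ge32$ for $k\le k_*$. For these $k$ let $s_k$ be the first
time at which $m=m_k$, and put $\theta_k:=\theta(s_k)$. Since $V$ increases,
\begin{equation}\label{growth}
 \theta_0=t_0,\qquad\theta_{k+1}-t_0\ge\tfrac87(\theta_k-t_0).
\end{equation}
Call $\sigma$ \emph{admissible at stage $k<k_*$} if the hypotheses of
Lemma~\ref{L:step} hold with $s=s_k$ and some $S$. In that case
$s_{k+1}\le s_k+\sigma$, and hence
\begin{equation}\label{update}
 V(s_{k+1})\le V(s_k)+m_k\sigma,\qquad\theta_{k+1}\le\tfrac87(\theta_k+\sigma).
\end{equation}
We use Lemma~\ref{L:step} in two ways. First we let $S$ move with $\theta_k$.

\begin{lemma}[Cost of one stage]\label{L:cost}
If $k<k_*$ and $G(\theta_k)\le2r$, then
\[
 G(\theta_{k+1})\le G(\theta_k)+16\,\phi(\theta_k)+224\,r/m_k .
\]
\end{lemma}

\begin{proof}
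Take $S=\theta_k$, and choose $\sigma$ so that $\Delta=8\phi(S)+112r/m_k$. Then
\eqref{adm} holds. Since $S\ge G^{-1}(r)$, we have $\phi(S)\le2\ve r$. So
$\Delta\le r$ and $G(\sigma)\le G(S)+\Delta\le3r$. Thus $\sigma$ is admissible.
Since $f$ decreases, $\phi(S+\sigma)\le\phi(S)+\Delta\le2\Delta$. By
\eqref{update},
\[
 G(\theta_{k+1})\le G(S+\sigma)+\tfrac17\phi(S+\sigma)\le G(S)+2\Delta .\qedhere
\]
\end{proof}

The bound $\phi(\theta_k)\le2\ve r$ alone would give a total cost of order
$\ve r\log n$, which is too large. Keeping $S$ fixed over many stages shows that
$\phi(\theta_k)$ is much smaller as long as $m_k$ is large. Put $S_0:=32t_0$ and
$c_1:=2^{18}$.

\begin{lemma}[Early stages are cheap]\label{L:cheap}
If $k\le k_*$, $\theta_k\ge S_0$ and $G(\theta_k)\le2r$, then
\[
 \phi(\theta_k)\le2\ve r\,S_0/\theta_k+c_1r\ell/m_k .
\]
\end{lemma}

\begin{proof}
Let $S$ maximize $v^2f(v)$ over $[S_0,\theta_k]$. Then
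$\phi(\theta_k)\le\phi(S)S/\theta_k$. If $S=S_0$, the claim follows from
$\phi(S_0)\le2\ve r$.

Otherwise $-f'(S)\le2f(S)/S$. By log-convexity, $-f'(v)\le2f(v)/S$ for all
$v\ge S$. Hence $f\ge f(S)/8$ on $[S,2S]$, and for all $\sigma>0$,
\begin{equation}\label{regular}
 f(S)-f(S+\sigma)\le\frac2S\big(G(S+\sigma)-G(S)\big).
\end{equation}
It suffices to show that $m_k\phi(S)\le c_1r\ell$. Suppose not, and put
$\sigma_j:=896\,r/(m_jf(S))$ for $j<k$. Then $\sigma_j\le S$. So
$G(\sigma_j)\le2r$ and $G(S+\sigma_j)-G(S)\ge112r/m_j$. In view of
\eqref{regular}, $\sigma_j$ is admissible at stage $j$ provided that
$\theta_j\le S/16$.

We verify $\theta_j\le S/16$ for all $j\le k$ by induction. If it holds at all
earlier stages, then \eqref{update} gives $V(s_j)\le896\,rj/f(S)$. Since
$j\le8\ell$ and $m_j\ge m_k$,
\[
 \theta_j\le t_0+\frac{7168\,r\ell\,S}{m_k\phi(S)}
 \le\frac S{32}+\frac{7168}{c_1}S\le\frac S{16}.
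\]
For $j=k$ this contradicts $S\le\theta_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:moment}]
We show that $\theta_{k_*}\le t$. By \eqref{slow} and \eqref{range}, if $M$ is
large,
\[
 G(S_0)\le(64/\ve)^\ve(1+\ve)r\le(1+u/4)r .
\]
So we may assume that $\theta_{k_*}>S_0$. Let $k_0$ be the last index with
$\theta_{k_0}\le S_0$. Let $k_0<k\le k_*$, and suppose that $G(\theta_j)\le2r$ for
all $j<k$. By Lemma~\ref{L:cost},
\begin{equation}\label{total}
 G(\theta_k)\le G(S_0)+224\,r\sum_{j<k_*}\frac1{m_j}
 +16\sum_{j=k_0}^{k-1}\phi(\theta_j).
\end{equation}
Since $m_{k_*-1}>c_0/u$, the middle term is at most $1792\,ru/c_0\le ru/4$.

Each $\phi(\theta_j)$ in \eqref{total} is at most $2\ve r$. By \eqref{growth},
$\sum_{j>k_0}S_0/\theta_j\le9$. So Lemma~\ref{L:cheap} gives
\[
 \sum_{j=k_0}^{k-1}\phi(\theta_j)
 \le20\,\ve r+r\sum_{j<k_*}\min\{2\ve,\,c_1\ell/m_j\}.
\]
At most $1+8\log(\ell/\ve)$ indices $j<k_*$ have $m_j\le\ell/\ve$. The other terms
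are bounded by a geometric series with sum at most $8c_1\ve$. The last term of
\eqref{total} is therefore at most $c\,r\ve\log(\ell/\ve)$, and this is at most
$ru/4$ if $M$ is large.

Thus $G(\theta_k)\le(1+3u/4)r\le2r$. By induction this holds for $k=k_*$, and so
$s_{k_*}\le\theta_{k_*}\le t$. We conclude that
\[
 m(t)\le m_{k_*}\le c_0/u,\qquad
 V(t)\le m_{k_*}\theta_{k_*}+m_{k_*}t\le2c_0t/u .\qedhere
\]
\end{proof}

\end{document}
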